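# On the center of the enveloping algebra of the contact and special Lie algebras in prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an algebraically closed field of characteristic $p>3$. Let $\mathfrak g$ be the restricted contact algebra $K(n)$ or the algebra $S(n)$ of all divergence-free vector fields, where $n\ge 3$, and let $\ell$ be its index. We prove that Veldkamp's theorem holds for $\mathfrak g$. The center $Z$ of $U(\mathfrak g)$ is a complete intersection, generated over the $p$-center by $\ell$ elements whose degrees we determine. It is free of rank $p^\ell$ over the $p$-center, and its graded algebra is the full algebra of symmetric invariants. The Azumaya locus of $U(\mathfrak g)$ is the smooth locus of $\operatorname{Spec}Z$.

## 0. Introduction

**0.1.** Let $k$ be an algebraically closed field of characteristic $p>3$ and let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over $k$. For $\chi\in\mathfrak g^*$ let $\mathfrak g^\chi$ be the radical of the form $B_\chi(x,y)=\chi([x,y])$. The least value $\ell$ of $\dim\mathfrak g^\chi$ is the index of $\mathfrak g$, and we write
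$$\dim\mathfrak g=\ell+2\rho.\tag{0.1}$$
Let $\mathrm{Reg}\subset\mathfrak g^*$ be the open set where $\dim\mathfrak g^\chi=\ell$ and let $\mathrm{Sing}$ be its complement.

Let $R=k[\mathfrak g^*]$ be the symmetric algebra of $\mathfrak g$ and let $J=R^{\mathfrak g}$. Then $J$ contains the algebra $R^p$ of $p$-th powers. Let $Z$ be the center of $U=U(\mathfrak g)$. It contains the $p$-center $Z_p$, generated by all $x^p-x^{[p]}$. For the standard filtration one has
$$\operatorname{gr}Z_p=R^p,\qquad \operatorname{gr}Z\subset J.\tag{0.2}$$
We call $b_1,\dots,b_\ell$ a *$p$-basis* of a commutative algebra over a subalgebra if the monomials $b_1^{a_1}\cdots b_\ell^{a_\ell}$, $0\le a_i<p$, form a module basis. Such monomials will be called *truncated*.

If $\mathfrak g$ is the Lie algebra of a semisimple group and $p$ is large enough, Veldkamp [V] showed that $Z$ has a $p$-basis of $\ell$ elements over $Z_p$. For the algebras of Cartan type the determination of $Z$ is an old problem. Some central elements are constructed in [Dz]. Krylyuk computed the indices [Kr2], and in some cases the largest dimension of a simple module [Kr1]. The complete descriptions known to us for restricted algebras of Cartan type are those of Yakovlev [Y] for $W(1)$, and of Ma and Premet [MP] and Bedratyuk [Be] for $W(2)$. In those cases $\ell\le2$. Here we treat two infinite series, in which $\ell$ grows exponentially with the number of variables.

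**0.2.** Consider the derivations of $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, $n\ge3$. Those which annihilate $dx_1\wedge\cdots\wedge dx_n$ form the special algebra $S(n)$. If $n=2m+1$, those which carry
$$\theta=dx_n+\sum_{i=1}^m(x_i\,dx_{m+i}-x_{m+i}\,dx_i)$$
to a multiple of itself by a function form the contact algebra $K(n)$. See [SF], Chapter 4.

The algebra $K(2m+1)$ is simple unless $p$ divides $m+2$. In that exceptional case, and for $S(n)$, the simple algebra is the derived algebra, of codimension $1$ and $n$ respectively. Our results concern $K(n)$ and $S(n)$ themselves, and we make no assertion about these proper derived algebras.

There are three cases, each with $m\ge1$. In each we define a list of integers, to be called the *degrees* of $\mathfrak g$. The indices $a_1,\dots,a_m$ always run from $0$ to $p-1$.

**(K)** $\mathfrak g=K(2m+1)$. Put $|a|=a_0+a_1p+\cdots+a_mp^m$. The degrees are the $p^m$ numbers $|a|+1$, where $0\le a_0<p$ and
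$$a_1+\cdots+a_m\equiv1+(m+2)a_0\pmod p.\tag{0.3}$$

**(S1)** $\mathfrak g=S(2m+1)$. Put $|a|=\sum_{j\ge1} a_j(mp^j+1)$. The $2p^m-1$ degrees are the numbers $|a|+m+1$ for all $a$, and the numbers $|a|$ for $a\neq0$.

**(S2)** $\mathfrak g=S(2m+2)$. Put $|a|=(m+1)a_0+\sum_{j\ge1}a_j((2m+1)p^j+1)$. The degrees are the $p^{m+1}-1$ numbers $|a|$, where $a\ne0$ and
$$a_0\in\{0,2,3,\dots,p-1,p+1\}.\tag{0.4}$$

For example, when $p=5$ the degrees of $K(3)$ are $4,6,13,20,22$.

**0.3.** Our first result describes the symmetric invariants.

**Theorem 0.1.** *Let $\mathfrak g$ be $K(n)$ or $S(n)$. Then $J$ has a $p$-basis $I_1,\dots,I_\ell$ over $R^p$, consisting of homogeneous polynomials with the degrees listed in §0.2. The differentials $dI_i(\chi)$ are linearly independent exactly when $\chi\in\mathrm{Reg}$, and $\mathrm{Sing}$ has codimension at least $3$.*

Let $M$ be the largest dimension of a simple $\mathfrak g$-module. The Azumaya locus is the set of maximal ideals $\mathfrak z$ of $Z$ for which $U/\mathfrak zU\cong\operatorname{Mat}_M(k)$.

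**Theorem 0.2.** *Let $\mathfrak g$ be $K(n)$ or $S(n)$. Then*
$$\operatorname{gr}Z=J.\tag{0.5}$$
*Any $z_1,\dots,z_\ell\in Z$ with symbols $I_1,\dots,I_\ell$ form a $p$-basis of $Z$ over $Z_p$, and $Z$ is a complete intersection. Furthermore $M=p^\rho$. The Azumaya locus is the smooth locus of $\operatorname{Spec}Z$, and its complement has codimension at least $3$.*

For $W(2)$ the invariants are first written down, and then shown to generate by a theorem of Skryabin [Sk]; see [Be]. We begin instead with the stabilizers. To each $\chi$ we attach a vector field whose iterated $p$-th powers yield a basis of $\mathfrak g^\chi$, polynomial in $\chi$, off a set of codimension $3$. A comparison with the Pfaffians of $B_\chi$ shows that this basis degenerates only on $\mathrm{Sing}$. The vanishing of the first cohomology of $\mathrm{Reg}$ then produces both the invariants and their central lifts.

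## 1. Preliminaries

**1.1.** For a $2$-form $\omega$ on a free module, let $\omega^{(i)}$ be the $2i$-form whose coefficients are the Pfaffians of the principal $2i\times2i$ submatrices of $\omega$. This is $\omega^i/i!$ when $i!$ is invertible. Over a field, suppose that $\operatorname{rank}\omega\le2i$. Then $\omega^{(i)}\ne0$ exactly when the rank is $2i$, and in that case $\omega^{(i)}$ spans the top exterior power of the annihilator of the radical.

Fix a nonzero $\nu$ in the top exterior power of $\mathfrak g^*$, and write $\iota$ for interior product. For a complex simple Lie algebra, with the $v_i$ the differentials of the basic invariants, the following identity is Theorem 2.3 in [KW]. It is a form of the regularity criterion of [K]. See also §1 in [PPY], and [Be] for $W(2)$. We need it for maps which are not known to be differentials.

**Proposition 1.1.** *Let $v_1,\dots,v_\ell:\mathfrak g^*\to\mathfrak g$ be homogeneous polynomial maps with $v_i(\chi)\in\mathfrak g^\chi$. Assume that $\sum\deg v_i=\rho$, and that the $v_i(\chi)$ are independent off a closed set of codimension at least $2$. Then there is $c\in k^\times$ such that, for all $\chi$,*
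$$B_\chi^{(\rho)}=c\,\iota\big(v_1(\chi)\wedge\cdots\wedge v_\ell(\chi)\big)\nu.\tag{1.1}$$
*In particular the $v_i(\chi)$ are independent exactly when $\chi\in\mathrm{Reg}$.*

**Proof.** For general $\chi$ both forms span the top exterior power of the annihilator of $\mathfrak g^\chi$. Thus (1.1) holds with $c$ a nonzero rational function. The form which $c$ multiplies vanishes on no hypersurface, so $c$ is a polynomial. Its degree is $0$. QED

**1.2.** We recall the following from [Z]. The algebra $U$ is free of rank $p^{\dim\mathfrak g}$ over the polynomial algebra $Z_p$, and it has rank $M^2$ over the domain $Z$. Every simple module whose $p$-character lies outside a certain proper closed subset of $\mathfrak g^*$ has dimension $M$.

The next argument uses induction from a polarization, as in [WK].

**Proposition 1.2.** *Assume that for every $\chi$ in a dense subset of $\mathrm{Reg}$ there is a subalgebra $\mathfrak q\subset\mathfrak g$ which has a complete flag of ideals and contains its $B_\chi$-orthogonal space $\mathfrak q^\perp$. Then $M\le p^\rho$.*

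**Proof.** Let $\{\mathfrak q_i\}$ be the flag and let $\mathfrak r_i$ be the radical of $B_\chi|\mathfrak q_i$. Following Vergne, put $\mathfrak p=\sum\mathfrak r_i$. By linear algebra $\mathfrak p$ is maximal isotropic in $\mathfrak q$ (see §1.12 in [Di]). It is a subalgebra, since $[\mathfrak r_j,\mathfrak r_i]\subset\mathfrak r_i$ for $i\le j$ by the Jacobi identity. Because $\mathfrak q^\perp\subset\mathfrak q$, one has $\mathfrak p=\mathfrak p^\perp$ in $\mathfrak g$, so $\mathfrak p$ has codimension $\rho$.

For $x,y\in\mathfrak p$ one has $B_\chi(x^{[p]},y)=\chi((\operatorname{ad}x)^py)=0$. Hence $\mathfrak p$ is restricted. Since $\chi$ kills $[\mathfrak p,\mathfrak p]$, there is $\chi_1\in\mathfrak g^*$ with $\chi_1(x)^p=\chi(x^{[p]})$ for $x\in\mathfrak p$. For $s\in k$, the one-dimensional $\mathfrak p$-module $s^p\chi$ has $p$-character $(s^p\chi-s\chi_1)|\mathfrak p$. Induction gives a $\mathfrak g$-module of dimension $p^\rho$ with $p$-character $s^p\chi-s\chi_1$.

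If $M>p^\rho$, some nonzero polynomial $\Phi$ vanishes on all these $p$-characters. The highest power of $s$ then shows that the top homogeneous part of $\Phi$ vanishes on our dense set of $\chi$, which is impossible. QED

**1.3.** Let $\mathcal O$ be a truncated polynomial algebra, with maximal ideal $\mathfrak m$, derivations $W$ and differential forms $\Omega$. Let $T=(\mathfrak m/\mathfrak m^2)^*$. Reduction modulo $\mathfrak m$ is written $h\mapsto h(0)$, so that $h^p=h(0)^p$. Any elements of $\mathfrak m$ giving a basis of $T^*$ can be used as coordinates.

The kernel of $d$ on $\mathcal O$ is $k$. Lie derivatives satisfy $L_{x^p}=L_x^p$. If $\partial$ is $d$, $\iota_x$ or $L_x$, then $\partial\omega^{(i)}=\partial\omega\wedge\omega^{(i-1)}$, this being an identity with integer coefficients.

Given a volume form $\mu$ and coordinates, let $\int h$ be the coefficient of the top monomial in $h\mu$. The form $\int gh$ is nonsingular, and $\int xh=-\int h\operatorname{div}x$ for $x\in W$. If $\mathfrak n$ is the ideal generated by $s$ members of any coordinate system, the orthogonal space of $\mathfrak n^2$ is its annihilator. That is,
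$$(\mathfrak n^2)^\perp=\mathfrak n^{N-1},\qquad N=s(p-1).\tag{1.2}$$

In cases (S1) and (S2) let $\mathcal O$ be the algebra of §0.2, with $\mu=dx_1\wedge\cdots\wedge dx_n$. Under the pairing $\int\alpha(x)$ of $\Omega^1$ with $W$, the algebra $\mathfrak g$ is the orthogonal space of $d\mathcal O$. Hence
$$\mathfrak g^*=\Omega^1/d\mathcal O,\qquad\dim\mathfrak g=(n-1)p^n+1.$$
Let $\alpha\in\Omega^1$ represent $\chi$ and put $\omega=d\alpha$. Then
$$B_\chi(x,y)=-\int\omega(x,y),\qquad\mathfrak g^\chi=\{x\in\mathfrak g\mid\iota_x\omega\in d\mathcal O\}.\tag{1.3}$$

In case (K) let $\mathcal O$ be obtained from the algebra of §0.2 by adjoining $t$ with $t^p=1$, so that $t-1$ is a further coordinate. Put
$$E=t\,\partial/\partial t,\qquad\alpha=t\theta,\qquad\omega=d\alpha,\qquad\mu=\omega^{(m+1)}.$$
Then $\omega$ is nonsingular and $\iota_E\omega=\alpha$. Let $\mathcal O_i$, $i\in\mathbb Z/p$, be the eigenspace of $E$ of weight $i$. Thus $\mathcal O_0$ is the original algebra.

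Define $X_g\in W$ by $\iota_{X_g}\omega=-dg$, and put $\{g,h\}=X_gh$. Then $\{\mathcal O_i,\mathcal O_j\}\subset\mathcal O_{i+j-1}$. If $x\in\mathfrak g$ and $L_x\theta=c\theta$, then $x-cE=X_{t\theta(x)}$. Conversely, for $g\in\mathcal O_1$ the field $X_g$ preserves $E$ and $\alpha$, so it restricts to an element of $\mathfrak g$. In this way $\mathfrak g=\mathcal O_1$, of dimension $p^{2m+1}$.

Now $\mu$ is a constant multiple of $t^m\,dt\wedge dx_1\wedge\cdots\wedge dx_n$. Thus $\int$ vanishes on $\mathcal O_i$ unless $i\equiv-m-1$, and
$$\mathfrak g^*=\mathcal O_w,\qquad w=-m-2.$$
If $f\in\mathcal O_w$ represents $\chi$, then
$$B_\chi(g,h)=\int\{f,g\}h,\qquad\mathfrak g^\chi=\{g\in\mathcal O_1\mid X_fg=0\}.\tag{1.4}$$
Since $p>3$, one can have $w\equiv0$ only if $m\ge3$.

## 2. The stabilizers in terms of the powers of one vector field

**2.1.** We attach to $\chi$ a vector field $\xi$ and functions $f,H\in\mathcal O$ as follows:
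$$\begin{array}{llll}
\text{(K)}& f\text{ as in (1.4)},&\xi=X_f,&H=f;\\[2pt]
\text{(S1)}& f=0,&\iota_\xi\mu=\omega^{(m)},&H=0;\\[2pt]
\text{(S2)}& f\mu=\omega^{(m+1)},&\iota_\xi\mu=-df\wedge\omega^{(m)},&H=f^2/2.
\end{array}\tag{2.1}$$
In all cases
$$\iota_\xi\omega=-dH,\qquad\xi f=0.\tag{2.2}$$
In (S1) the first equation says that the vector of Pfaffians lies in the kernel of a skew matrix of odd size. In (S2) one has $(\iota_\xi\omega+f\,df)\wedge\omega^{(m)}=0$. The first equation follows when $\omega$ and the covector $df$ have indeterminate coefficients, and hence always. The second follows from $df\wedge\iota_\xi\mu=0$. In both cases $\iota_\xi\mu$ is closed, so $\xi\in\mathfrak g$.

Put $\xi_j=\xi^{p^j}$ for $j\ge0$, and for $j\ge1$ put
$$f_j=\alpha(\xi_j)-\xi^{p^j-1}(\alpha(\xi)).\tag{2.3}$$
This expression for the Hamiltonian of a $p$-th power is familiar from [BK]. By (2.2) one has $L_\xi\alpha=d(\alpha(\xi)-H)$, so $L_{\xi_j}\alpha=d\,\xi^{p^j-1}(\alpha(\xi))$. Therefore
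$$\iota_{\xi_j}\omega=-df_j,\qquad \xi f_j=\omega(\xi,\xi_j)=-\xi_jH=0.\tag{2.4}$$

The function (2.3) is unchanged when an exact form is added to $\alpha$. Thus $\xi$, $f$ and $f_j$ are homogeneous polynomial functions of $\chi$. Their degrees are:

| | $\xi$ | $f$ | $f_j$ |
|---|---|---|---|
| (K) | $1$ | $1$ | $p^j$ |
| (S1) | $m$ | | $mp^j+1$ |
| (S2) | $2m+1$ | $m+1$ | $(2m+1)p^j+1$ |

In case (K) the field $\xi$ shifts weights by $w-1$. Hence $\xi_j$ preserves weights for $j\ge1$. Since $\alpha(\xi)=wf$, one has $f_j=\alpha(\xi_j)\in\mathcal O_1$.

Let $\mathbf f_j$ denote the list $f,f_1,\dots,f_j$, with $f$ omitted in case (S1).

**2.2.** A dot will denote the derivative with respect to $\chi$ in some direction, called a *variation*. Put $\beta=\dot\alpha$, so that $\beta=0$ in case (K). Differentiating (2.2) gives
$$\iota_{\dot\xi}\omega=-L_\xi\beta-d(\dot H-\beta(\xi)).$$
Let $q=p^j$. One has $\dot\xi_j=(\operatorname{ad}\xi)^{q-1}\dot\xi$ and $L_\xi\omega=0$. Apply $L_\xi^{q-1}$ to the last equation and add $\iota_{\xi_j}d\beta=L_{\xi_j}\beta-d(\beta(\xi_j))$. By (2.4) the left side becomes $-d\dot f_j$. Hence
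$$\dot f_j\equiv\beta(\xi_j)+\xi^{p^j-1}\big(\dot H-\beta(\xi)\big)\pmod k.\tag{2.5}$$
In case (K) both sides have weight $1$, so $\dot f_j=\xi^{p^j-1}\dot f$ exactly.

For $0\le j<m$ let $Y_j\subset\mathfrak g^*$ be the open set where $\xi(0)\ne0$ and the differentials at $0$ of the members of $\mathbf f_j$ are independent. In case (K) we require that they be independent together with $\alpha(0)$.

Let $1\le j\le m$ and $\chi\in Y_{j-1}$. Contraction with $\omega(0)$ shows that $\xi_0(0),\dots,\xi_{j-1}(0)$, together with $E(0)$ in case (K), are independent. Let $\Gamma\subset T$ be the span of all these vectors. Choose $y_0,\dots,y_{j-1}\in\mathfrak m$, of weight $0$ in case (K), such that
$$(\xi_iy_l)(0)=\delta_{il}\qquad(0\le i,l<j).\tag{2.6}$$
Call a variation *admissible* if $\dot f$ and all $\dot f_i$, $i<j$, lie in $k+\mathfrak m^3$. In case (K) we require that they lie in $\mathfrak m^3$.

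**Proposition 2.1.** *Let $\phi$ be a homogeneous polynomial on $T/\Gamma$ of degree $e=1$ or $2$. Then there is an admissible variation with*
$$\dot f_j\equiv\phi\pmod{k+\mathfrak m^{e+1}+(f-f(0))\mathcal O}.\tag{2.7}$$
*In case (K) there is also an admissible variation with $(E\dot f_j)(0)=\dot f_j(0)\ne0$.*

**Proof.** Lift $\phi$ to $\mathfrak m^e$, with weight $0$ in case (K), and put
$$h=(y_0\cdots y_{j-1})^{p-1}\phi\in\mathfrak m^{j(p-1)+e}.$$
The operator $\xi^{p^i-1}=\xi_0^{p-1}\cdots\xi_{i-1}^{p-1}$ lowers the $\mathfrak m$-adic order by at most $i(p-1)$. Passing to leading terms and using (2.6), one has for any $u\in\mathcal O$
$$\xi^{p^j-1}(uh)\equiv(-1)^ju(0)\phi\pmod{\mathfrak m^{e+1}}.\tag{2.8}$$

In case (K) take $\dot f=t^wh$. In the other cases take $\beta=h\,dy_0$ if $f(0)=0$, and $\beta=(f-f(0))h\,dy_0$ if $f(0)\ne0$. Then $\dot f$ and $\dot H$ have order at least $j(p-1)$, and $\beta$ has order at least $j(p-1)+e$. Since $p-1\ge4$, the variation is admissible by (2.5). Also $\beta(\xi_j)\in\mathfrak m^{e+1}$.

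Modulo the $\xi$-stable ideal $(f-f(0))\mathcal O$ one has $\dot H-\beta(\xi)\equiv uh$ for a unit $u$. Indeed $u=t^w$ for the first choice and $u=-\xi y_0$ for the second. For the third, $\beta(\xi)\equiv0$ and
$$\dot f\mu=d\beta\wedge\omega^{(m)}\equiv h\,df\wedge dy_0\wedge\omega^{(m)}=h\,(\xi y_0)\mu,$$
so that $u=f(0)\,\xi y_0$. Now (2.5) and (2.8) give (2.7) after rescaling.

For the last statement make the same choice in case (K) with $e=0$ and $\phi=1$, and recall that $\dot f_j\in\mathcal O_1$. QED

We call $\chi$ *generic* if $\chi\in Y_{m-1}$, the differentials at $0$ of the members of $\mathbf f_m$ are independent, $f_1(0)\neq0$ in case (K), and $f(0)\ne0$ in case (S2).

**Theorem 2.2.** *Off a closed subset of $\mathfrak g^*$ of codimension at least $3$, one has $\xi(0)\ne0$ and the truncated monomials in $\mathbf f_m$ are linearly independent in $\mathcal O$. The generic $\chi$ form a dense open set.*

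**Proof.** We first show that the complement of $Y_0$ has codimension at least $3$.

In case (K) write $f=t^wg$ with $g\in\mathcal O_0$. The condition $df(0)\in k\alpha(0)$ imposes $2m$ linear equations on $dg(0)$, together with $wg(0)=0$. If $m=1$ the last equation is nontrivial.

In case (S1) the form $\omega(0)$ is arbitrary, and skew matrices of size $2m+1$ and rank less than $2m$ have codimension $3$.

In case (S2) the forms $\omega(0)$ of rank $2m$ have codimension $1$, and those of smaller rank have codimension $6$. Fix $\omega(0)$ of rank at least $2m$, and choose $i$ with $dx_i\wedge\omega(0)^{(m)}\ne0$. Adding $h\,dx_i$ to $\alpha$, with $h$ quadratic, changes the linear part of $f$ by $\partial h$, where $\partial$ is a fixed nonzero constant vector field. Thus the affine map $\chi\mapsto df(0)$ is surjective on the set of $\chi$ with this $\omega(0)$. The condition $df(0)\wedge\omega(0)^{(m)}=0$ imposes $2m+2$ equations if $\omega(0)$ is nonsingular, and $2$ equations if it has rank $2m$. This proves the assertion about $Y_0$.

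Next let $1\le j<m$. Over $Y_{j-1}$ form the quotient bundle of $T^*$ by the independent covectors which define $Y_{j-1}$. Then $Y_{j-1}\setminus Y_j$ is the zero set of the section $df_j(0)$. Admissible variations fix those covectors to first order. By Proposition 2.1 the derivative of the section at a zero has rank at least
$$(2m+2-j)-(j+1),\qquad(2m+1-j)-(j-1),\qquad(2m+2-j)-j$$
in cases (K), (S1), (S2) respectively. Each number is at least $3$. Hence the complement of $Y_{m-1}$ has codimension at least $3$.

Let $C$ be the closed subset of $Y_{m-1}$ where the truncated monomials in $\mathbf f_m$ are dependent. Fix $\chi_0\in Y_{m-1}$, and take $j=m$ in (2.6). The $y_l$ and the functions $F-F(0)$, $F\in\mathbf f_{m-1}$, have independent differentials at $0$, whose common kernel is a plane $\Pi\subset T$. Complete them to coordinates by $u_1,u_2$.

Keep the $y_l$ and $u_i$ fixed and let $\chi$ vary near $\chi_0$. The quotient of $\mathcal O$ by the $y_l$ and the $F-F(0)$ is $k[u_1,u_2]/(u_1^p,u_2^p)$. Let
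$$g=g_1+g_2+\cdots,\qquad\deg g_i=i,$$
be the image of $f_m-f_m(0)$. Its coefficients are regular functions of $\chi$.

If $g_1\ne0$, or if $g_2$ is nonsingular, then $g^{p-1}\ne0$. The annihilator of $\prod_{F\in\mathbf f_{m-1}}(F-F(0))^{p-1}$ is generated by these $F-F(0)$. It follows that
$$\prod_{F\in\mathbf f_m}(F-F(0))^{p-1}\ne0.$$
A homomorphism from a truncated polynomial algebra is injective if it does not kill the socle, so $\chi\notin C$. Thus, near $\chi_0$,
$$C\subset\{g_1=0,\ \operatorname{disc}g_2=0\}.\tag{2.9}$$

For an admissible variation at $\chi_0$, $\dot g$ agrees through degree $2$ with the image of $\dot f_m-\dot f_m(0)$. Suppose that $\Pi\cap\Gamma=0$. Then Proposition 2.1 shows that $\chi\mapsto(g_1,g_2)\in k^5$ is smooth at $\chi_0$. By (2.9), $C$ has codimension at least $3$ there. By (2.6) this supposition always holds in cases (S1) and (S2).

In case (K) one has $\Pi\cap\Gamma=\Pi\cap kE(0)$. Put $\tau=f(0)$ if $w\not\equiv0$, and $\tau=f_1(0)$ if $w\equiv0$. In the latter case $m\geq3$, so $f_1\in\mathbf f_{m-1}$. Where $\tau\ne0$ one has $E(0)\notin\Pi$, and the preceding argument applies.

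At any $\chi_0$ admissible variations have $\dot\tau=0$. By the two statements of Proposition 2.1 they give all values of $\dot g_1$. Moreover $d\tau\ne0$: this is clear for $f(0)$, and for $f_1(0)$ it is the last statement of Proposition 2.1 with $j=1$. Thus $(g_1,\tau)$ is a smooth map to $k^3$, and $C\cap\{\tau=0\}$ also has codimension at least $3$.

Finally, we have seen that $g_1$ does not vanish identically, nor does $f_1(0)$ in case (K). In case (S2), $f(0)$ is the Pfaffian of $\omega(0)$. Hence generic $\chi$ exist. QED

**2.3.** Let $\chi$ be generic and let $A\subset\mathcal O$ be the subalgebra generated by $\mathbf f_m$. Complete the functions $F-F(0)$, $F\in\mathbf f_m$, to coordinates by $m+1$ functions $y_0,\dots,y_m$. The fields $\xi_0,\dots,\xi_m$ kill $A$ and are independent at $0$. Hence they span the same $\mathcal O$-module as the $\partial/\partial y_i$. If $\mathfrak a$ is any ideal of $A$, then $\xi$ preserves $\mathfrak a\mathcal O$, and consequently
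$$\xi h\in\mathfrak a\mathcal O\ \Longrightarrow\ h\in A+\mathfrak a\mathcal O.\tag{2.10}$$
In particular $\operatorname{Ker}\xi=A$.

Now let $\chi$ be arbitrary. For $a$ as in §0.2 put $G_a=f_1^{a_1}\cdots f_m^{a_m}$ and
$$\eta_a=\sum_{j=1}^m\frac{\partial G_a}{\partial f_j}\,\xi_j,$$
where the derivatives are formal. By (2.4), $\iota_{\eta_a}\omega=-dG_a$. Consider the elements
$$\begin{array}{ll}
\text{(K)}& f^{a_0}G_a,\quad\text{with $a$ satisfying (0.3)};\\[2pt]
\text{(S1)}& G_a\xi\ \text{ for all }a,\quad\text{and}\quad\eta_a\ \text{ for }a\ne0;\\[2pt]
\text{(S2)}& a_0f^{a_0-2}G_a\xi+f^{a_0}\eta_a,\quad\text{with $a\ne0$ satisfying (0.4)}.
\end{array}\tag{2.11}$$
The first term in (S2) is omitted when $a_0=0$.

These elements lie in $\mathfrak g^\chi$. In case (K) they are killed by $\xi$, and (0.3) says that they have weight $1$. In the other cases they are divergence-free, because the $\xi_j$ are divergence-free and kill the coefficients. Their contractions with $\omega$ are $0$ and $-dG_a$ in (S1), and $-d(f^{a_0}G_a)$ in (S2). So (1.3) applies.

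As polynomial functions of $\chi$, their degrees are the numbers of §0.2 diminished by $1$.

**Theorem 2.3.** *The elements (2.11) are independent exactly when $\chi\in\mathrm{Reg}$, and then they form a basis of $\mathfrak g^\chi$. The set $\mathrm{Sing}$ has codimension at least $3$.*

**Proof.** We first prove independence when $\chi$ is as in the first statement of Theorem 2.2. This is immediate in case (K). In case (S1) the $dG_a$, $a\ne0$, are independent. So are the $G_a\xi$, since $\xi(0)\ne0$, and these are killed by contraction with $\omega$.

In case (S2) one has $f^{p+1}=f(0)^pf$. If $f(0)\ne0$, all the contractions with $\omega$ are therefore independent. If $f(0)=0$, those with $a_0<p$ are independent. The remaining elements are the $f^{p-1}G_a\xi$, which are independent and have zero contraction.

We next prove that the elements span $\mathfrak g^\chi$ for generic $\chi$. In case (K) this follows from $\operatorname{Ker}\xi=A$. In the other cases let $x\in\mathfrak g^\chi$, with $\iota_x\omega=-dg$. Then $x$ preserves $\omega$ and $\mu$, so $xH=0$ and
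$$\xi g=\omega(\xi,x)=-xH=0.$$
Thus $g\in A$. Subtracting a combination of the elements (2.11), we may assume that $\iota_x\omega=0$. In case (S2) this forces $x=0$. In case (S1), $\omega(0)$ has rank $2m$, so $x=c\xi$ for some $c\in\mathcal O$. Then $\xi c=\operatorname{div}x=0$, and $c\in A$.

It follows that $\ell$ is $p^m$, $2p^m-1$ and $p^{m+1}-1$ in the three cases. We now sum the degrees of the elements (2.11).

In case (K) at least two of the coefficients in (0.3) are nonzero modulo $p$. Hence each $a_i$ takes all its values equally often, and the sum is
$$p^m\,\frac{p-1}2\,(1+p+\cdots+p^m)=\frac{p^{2m+1}-p^m}2.$$
In case (S1) one has $\sum|a|=\frac m2p^m(p^{m+1}-1)$, and the sum is
$$2\sum|a|+mp^m-(p^m-1)=mp^{2m+1}-p^m+1.$$
In case (S2) the mean of $a_0$ over (0.4) is $(p+1)/2$. Hence $\sum|a|=\frac12((2m+1)p^{2m+2}+p^{m+1})$, and the sum is
$$\sum|a|-(p^{m+1}-1)=\frac{(2m+1)p^{2m+2}-p^{m+1}+2}2.$$
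Each sum equals $(\dim\mathfrak g-\ell)/2$. The theorem now follows from Proposition 1.1 and Theorem 2.2. QED

**2.4.** We also need the upper bound for simple modules.

**Proposition 2.4.** *One has $M\le p^\rho$.*

**Proof.** We construct, for generic $\chi$, a subalgebra $\mathfrak q$ as in Proposition 1.2.

In case (K) consider the $m$ elements $ff_1^{-w},\,f_2f_1^{-1},\dots,f_mf_1^{-1}$ of $A$. They have weight $0$ and independent differentials at $0$. Subtract from each its value at $0$, and let $\mathfrak n$ be the ideal of $\mathcal O$ which the differences generate. It is graded by weight. Since $\{A,A\}=0$,
$$\{A,\mathfrak n^i\}\subset\mathfrak n^i,\qquad\{\mathfrak n^i,\mathfrak n^j\}\subset\mathfrak n^{i+j-1}.\tag{2.12}$$
Put $\mathfrak q=(A+\mathfrak n^2)\cap\mathcal O_1$. It acts by commuting operators on each factor of the chain
$$\mathfrak q\supset\mathfrak q\cap\mathfrak n^2\supset\mathfrak q\cap\mathfrak n^3\supset\cdots.$$
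Hence it has a complete flag of ideals. If $g\in\mathfrak q^\perp$, then (1.4) and the grading show that $\int(\xi g)h=0$ for all $h\in\mathfrak n^2$. By (1.2), $\xi g\in\mathfrak n^{m(p-1)-1}\subset\mathfrak n^2$. Thus $g\in\mathfrak q$ by (2.10).

In the other cases let $\mathfrak n$ be generated by all $F-F(0)$, $F\in\mathbf f_m$. The number $N$ of (1.2) is at least $4$ in (S1) and at least $8$ in (S2). The space $\mathfrak c=\sum_{i=0}^mA\xi_i$ is an abelian subalgebra of $W$. The analogue of (2.12) holds for $\mathfrak c$ and the $\mathfrak n^iW$. So
$$\mathfrak q=\mathfrak g\cap(\mathfrak c+\mathfrak n^2W)$$
has a complete flag of ideals.

Let $x\in\mathfrak q^\perp$. By (1.3), $\iota_x\omega$ is orthogonal to $\mathfrak g\cap\mathfrak n^2W$. By (1.2) there is therefore $g\in\mathcal O$ with
$$\iota_x\omega\equiv-dg\pmod{\mathfrak n^{N-1}\Omega^1}.$$
Hence $L_x\omega\in\mathfrak n^{N-2}\Omega^2$. Apply $L_x$ to (2.1). In (S1) this gives $[x,\xi]\in\mathfrak n^{N-2}W$. In (S2) it gives $xf\in\mathfrak n^{N-2}$ and $[x,\xi]\in\mathfrak n^{N-3}W$.

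From now on compute modulo $\mathfrak n^2$. We have $xf\equiv xH\equiv0$ and $[x,\xi]\equiv0$. Then $\xi g\equiv\omega(\xi,x)=-xH\equiv0$, and so
$$xf_j=\omega(x,\xi_j)\equiv-\xi_jg\equiv0.$$
In the coordinates of §2.3 this means that $x\equiv\sum c_i\xi_i$ with $c_i\in\mathcal O$. The relation $[\xi,x]\equiv0$ gives $\xi c_i\equiv0$. By (2.10), $c_i\in A+\mathfrak n^2$, so $x\in\mathfrak q$. QED

## 3. The structure of $J$ and of $Z$

**3.1.** In this section $\mathfrak g$ may be any finite-dimensional restricted Lie algebra with the following properties.

1. $\mathrm{Sing}$ has codimension at least $3$.
2. There are homogeneous polynomial maps $v_1,\dots,v_\ell:\mathfrak g^*\to\mathfrak g$ whose values form a basis of $\mathfrak g^\chi$ at every $\chi\in\mathrm{Reg}$.
3. $M\le p^\rho$.

If $\mathcal R$ is the structure sheaf of $\mathfrak g^*$, then (1) and the depth criterion for local cohomology give
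$$H^0(\mathrm{Reg},\mathcal R)=R,\qquad H^1(\mathrm{Reg},\mathcal R)=0.\tag{3.1}$$
The same holds for the affine space $\operatorname{Spec}R^p$, whose points we identify with those of $\mathfrak g^*$.

In [Sk] generation over $R^p$ is deduced from the independence of the differentials of given invariants. In the next theorem the existence of the invariants is part of the conclusion.

**Theorem 3.1.** *There are homogeneous $I_1,\dots,I_\ell\in J$, with $\deg I_i=\deg v_i+1$, whose differentials form an $R$-basis of $\bigoplus Rv_i$. Any such elements form a $p$-basis of $J$ over $R^p$.*

**Proof.** Let $D=R\otimes_{R^p}R$. Regard it as an $R$-module through the first factor, and let $\mathfrak g$ act on the second. Since $R$ is free over $R^p$, the module of invariants is
$$Q=R\otimes_{R^p}J.$$
The span of $\mathfrak g$ over $\operatorname{Frac}R$ is a space of derivations of dimension $2\rho$, closed under brackets and $p$-th powers. By Jacobson's Galois correspondence, $\operatorname{Frac}R$ has degree $p^{2\rho}$ over the field of invariants. So $Q$ has rank $p^\ell$.

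Let $\mathfrak d$ be the kernel of the multiplication $D\to R$. For a vector space $V$ let $\mathcal T(V)$ be its symmetric algebra modulo the $p$-th powers of vectors. Using the elements $1\otimes x-x\otimes1$, $x\in\mathfrak g$, one has
$$\mathfrak d^j/\mathfrak d^{j+1}=R\otimes\mathcal T^j(\mathfrak g).$$
On the fiber $D(\chi)$ an element $x\in\mathfrak g$ lowers this filtration by at most $1$. Its leading part is the derivative along $B_\chi(x,\cdot)$. Hence the leading terms of invariants lie in $\mathcal T(\mathfrak g^\chi)$.

For regular $\chi$ this gives $\dim D(\chi)^{\mathfrak g}\le p^\ell$. The nullity of a matrix cannot drop under specialization, so
$$\dim D(\chi)^{\mathfrak g}=p^\ell,\qquad\operatorname{gr}D(\chi)^{\mathfrak g}=\mathcal T(\mathfrak g^\chi)\qquad(\chi\in\mathrm{Reg}).\tag{3.2}$$

Put $Q_j=Q\cap\mathfrak d^j$. It is the kernel of the map of free modules
$$D\to(D\otimes\mathfrak g^*)\oplus D/\mathfrak d^j.$$
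By (3.2) this map has constant rank on $\mathrm{Reg}$. Its kernel there is a subbundle $\mathcal Q_j$, and $H^0(\mathrm{Reg},\mathcal Q_j)=Q_j$ by (3.1).

The bundle $\mathcal Q_j/\mathcal Q_{j+1}$ has fibers $\mathcal T^j(\mathfrak g^\chi)$, so it is trivialized by the truncated monomials of degree $j$ in the $v_i$. By (3.1) and descending induction, $H^1(\mathrm{Reg},\mathcal Q_j)=0$ for all $j$. Therefore $Q_j/Q_{j+1}$ is the free $R$-module on these monomials.

Now $Q_1$ is spanned over $R$ by the elements $1\otimes I-I\otimes1$, $I\in J$, and the class of such an element in $\mathfrak d/\mathfrak d^2$ is $dI$. Thus the $dI$ generate $\bigoplus Rv_i$. The graded Nakayama lemma gives $I_1,\dots,I_\ell$ as stated.

The truncated monomials in the $1\otimes I_i-I_i\otimes1$ have leading terms which form a basis of $\bigoplus Q_j/Q_{j+1}$. Hence they are a basis of $Q$. So are the truncated monomials in the $1\otimes I_i$, by a triangular change of basis. Faithful flatness of $R$ over $R^p$ finishes the proof. QED

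**3.2.** We pass to $U$ through its Rees algebra. This is the family of algebras used by Premet and Skryabin [PS], who showed that $M\ge p^\rho$ always. The equality $M=p^\rho$ is the conjecture of [WK].

Let
$$\tilde U=\bigoplus_i\hbar^iU_i,\qquad\tilde Z=\bigoplus_i\hbar^i(Z\cap U_i).$$
Let $\tilde Z_p$ be the polynomial algebra generated by $\hbar$ and all $\hbar^p(x^p-x^{[p]})$. Then $\tilde U$ is a finite free $\tilde Z_p$-module, which reduces modulo $\hbar$ to the $R^p$-module $R$. The adjoint action is a $\tilde Z_p$-linear map
$$\delta:\tilde U\to\tilde U\otimes\mathfrak g^*$$
of degree $0$, with kernel $\tilde Z$.

**Theorem 3.2.** *One has $M=p^\rho$ and $\operatorname{gr}Z=J$. Any central lifts $z_i$ of the $I_i$ form a $p$-basis of $Z$ over $Z_p$, and $Z$ is a complete intersection.*

**Proof.** By §1.2 and property (3), the generic nullity of $\delta$ is $p^{\ell+2\rho}/M^2\ge p^\ell$. At a point with $\hbar=0$ and $\chi\in\mathrm{Reg}$ the nullity is $p^\ell$, by (3.2). Hence $M=p^\rho$, and $\delta$ has constant rank near every such point. Locally there, $\delta$ is the direct sum of an isomorphism and a zero map of free modules.

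Regard $\tilde U/\hbar^j\tilde U$ as a finite free module over the algebra generated by the $\hbar^p(x^p-x^{[p]})$, which is isomorphic to $R^p$. Let $\mathcal Z_j$ be the kernel of $\delta$ modulo $\hbar^j$, as a sheaf on $\mathrm{Reg}$. The local form of $\delta$ gives exact sequences
$$0\to\mathcal Z_1\xrightarrow{\ \hbar^j\ }\mathcal Z_{j+1}\to\mathcal Z_j\to0.\tag{3.3}$$
The sheaf $\mathcal Z_1$ comes from $J$, which is free by Theorem 3.1. By (3.1) the sequences (3.3) remain exact on global sections, and these sections are elements of the modules $\tilde U/\hbar^j\tilde U$.

Thus any homogeneous $I\in J$ of degree $e$ lifts to some $u\in\tilde U$ with $\delta u$ divisible by $\hbar^{e+1}$. Replace $u$ by its component of degree $e$. Then $\delta u$ has degree $e$, so $\delta u=0$. This proves $\operatorname{gr}Z=J$. The statement about the $p$-basis follows from (0.2) and Theorem 3.1.

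In particular there are relations
$$z_i^p=\sum_a c_{i,a}\,z^a,\qquad c_{i,a}\in Z_p,\quad i=1,\dots,\ell,\tag{3.4}$$
where the $z^a$ are truncated monomials. The symbol $I_i^p$ lies in $R^p$, so every $z^a$ which occurs has degree less than that of $z_i^p$. Hence (3.4) reduces every monomial in the $z_i$ to a $Z_p$-combination of truncated ones. These $\ell$ relations therefore define $Z$ over $Z_p$. Since $\dim Z=\dim Z_p$, the algebra $Z$ is a complete intersection. QED

**3.3.** We use Theorem 3.8 in [BG]. It states that if a prime noetherian algebra, finite over its center, is Auslander-regular, Macaulay, and Azumaya in codimension $1$, then its Azumaya locus is the smooth locus of the center. As in [BG], the algebra $U$ always has these properties, with the possible exception of the last. For the passage from symplectic leaves to Azumaya points compare [T].

**Theorem 3.3.** *The complement of the Azumaya locus has codimension at least $3$ in $\operatorname{Spec}Z$, and it is the singular locus.*

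**Proof.** For a closed point $\mathfrak z$ of $\operatorname{Spec}\tilde Z$ put $U(\mathfrak z)=\tilde U/\mathfrak z\tilde U$. Call $\mathfrak z$ *good* if $\dim U(\mathfrak z)=p^{2\rho}$ and $\operatorname{End}_kU(\mathfrak z)$ is generated by the left multiplications and $\operatorname{ad}\mathfrak g$. Since $\tilde U$ has rank $p^{2\rho}$ over the domain $\tilde Z$, the good points form an open set. Its complement $C$ is a cone for the grading.

By Theorem 3.2, $\tilde Z/\hbar\tilde Z=J$. So the points with $\hbar=0$ correspond to the $\chi\in\mathfrak g^*$. If $\chi$ is regular, then
$$U(\mathfrak z)=D(\chi)/(I_1-I_1(\chi),\dots,I_\ell-I_\ell(\chi))$$
is a truncated polynomial algebra in $2\rho$ variables. The derivations from $\mathfrak g$ span its tangent space, so they generate the module of all derivations. Multiplications and partial derivatives generate all endomorphisms of such an algebra. Hence $\mathfrak z$ is good.

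Thus $C\cap\{\hbar=0\}$ has dimension at most $\dim\mathfrak g-3$. Every component of $C$ contains the vertex of the cone, so $\dim C\le\dim\mathfrak g-2$. Since $C$ is a cone, $C\cap\{\hbar=1\}$ has dimension at most $\dim\mathfrak g-3$.

The fiber $\hbar=1$ is $\operatorname{Spec}Z$. At a good point of it, $U/\mathfrak zU$ has no nonzero proper two-sided ideal, and so it is $\operatorname{Mat}_{p^\rho}(k)$. This proves the first statement, and the second follows from [BG]. QED

**3.4.** We return to $K(n)$ and $S(n)$. Properties (1) and (2) of §3.1 hold by Theorem 2.3, with the maps (2.11) as the $v_i$. Property (3) is Proposition 2.4.

Theorem 3.1 now gives invariants $I_i$ with the degrees of §0.2. The $dI_i$ and the $v_i$ are two bases of one $R$-module, so by Theorem 2.3 the $dI_i(\chi)$ are independent exactly on $\mathrm{Reg}$. This proves Theorem 0.1. Theorem 0.2 follows from Theorems 3.2 and 3.3.

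**Remark 3.4.** In case (K) most of the generators can be written in closed form. If $a$ satisfies (0.3) and $a_0\le p-2$, put
$$I_a(f)=\frac1{a_0+1}\int f^{a_0+1}f_1^{a_1}\cdots f_m^{a_m}.$$
One has $\dot f_j=\xi^{p^j-1}\dot f$, and $\int g\,\xi h=0$ whenever $\xi g=0$. Hence only the variation of the first factor contributes, and $dI_a=f^{a_0}G_a$. This is one of the maps (2.11). So these $p^m-p^{m-1}$ polynomials are invariant, and they may be taken among the $I_i$.
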